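\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\newcommand{\GN}{\mathrm{GN}}
\newcommand{\OGN}{\mathrm{OGN}}
\newcommand{\IGN}{\mathrm{IGN}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Oh}{\mathcal{O}}

\title{An Elementary Proof of the Asymptotic Counting Formula \\ for Galled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Yu, and Zhang (2022) found the first-order asymptotics of the number of galled networks with $n$ leaves. We give a short, self-contained proof of their result and show that the relative error is $\Oh(1/n)$. The proof has two steps. First, galled networks without non-trivial bridges are counted by a map from binary trees which is $2^n$-to-one apart from negligible exceptions. Second, a linear inequality shows that almost every galled network arises from such a network by attaching networks with two leaves. No recurrence for one-component networks, generating function, or asymptotic transfer theorem is needed. The limit law of the number of reticulation nodes follows as well.
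\end{abstract}

\section{Introduction and Results}\label{intro}

{\it Phylogenetic networks} describe evolutionary histories in which lineages can merge as well as split. For most classes of such networks, it is hard to find the number of members with $n$ leaves, even asymptotically. The class of {\it galled networks} was the first one with growth of order $n^{2n}$ (up to exponential factors) for which this was achieved; see \cite{FuYuZh}. The purpose of this paper is to derive that result directly from the number of binary trees.

We begin with the definitions. A (binary, rooted) phylogenetic network with $n$ leaves is a finite directed acyclic graph without parallel edges in which every node is one of the following:
\begin{itemize}
\item[(a)] the unique {\it root}, with indegree $0$ and outdegree $1$;
\item[(b)] a {\it leaf}, with indegree $1$ and outdegree $0$;
\item[(c)] a {\it tree node}, with indegree $1$ and outdegree $2$;
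\item[(d)] a {\it reticulation node}, with indegree $2$ and outdegree $1$.
\end{itemize}
The leaves are labeled bijectively by $[n]=\{1,\ldots,n\}$ (or by another given set of size $n$), and networks are counted up to label-preserving isomorphism. A network without reticulation nodes is a {\it phylogenetic tree}. There are $(2m-3)!!$ phylogenetic trees with $m$ leaves, where $(-1)!!=1$, and each has $2m-1$ edges; see \cite{SeSt}. Apart from Stirling's formula, this is the only outside result used to prove Theorem~\ref{main-thm-1} below.

A {\it tree cycle} consists of two edge-disjoint paths from a tree node to a reticulation node whose intermediate nodes are all tree nodes. A network is {\it galled} if each of its reticulation nodes is the end of a tree cycle. It is {\it one-component} if each reticulation node has a leaf as its child. We write $\GN_n$ and $\OGN_n$ for the numbers of galled networks and of one-component galled networks with $n$ leaves.

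Gunawan, Rathin, and Zhang \cite{GuRaZh} gave a recurrence for one-component galled networks, together with a formula for $\GN_n$ as a weighted sum over multifurcating trees. Fuchs, Yu, and Zhang \cite{FuYuZh} obtained the asymptotics of $\OGN_n$ from bounds for this recurrence and the Laplace method. They then bounded $\GN_n$ from above by Lagrange inversion and a theorem of Bender and Richmond \cite{BeRi}, and from below by uniform estimates for one-component networks with a prescribed number of reticulation nodes. Recently, Zhang \cite{Zh} simplified the first of these three parts: he found a closed formula for $\OGN_n$ with Burnside's lemma and applied singularity analysis to it. His paper does not treat the asymptotics of $\GN_n$.

We will prove the main result of \cite{FuYuZh} in the following form, which adds an error term.

\begin{thm}\label{main-thm-1}
As $n\rightarrow\infty$,
\[
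\GN_n=\frac{(4n-3)!!}{2^n}\left(e^{5/8}+\Oh\left(\frac1n\right)\right)
=\frac{\sqrt{2e\sqrt[4]{e}}}{4}\,n^{-1}\left(\frac{8}{e^2}\right)^nn^{2n}\left(1+\Oh\left(\frac1n\right)\right).
\]
\end{thm}

The main change is in the building blocks. A {\it bridge} of a network is an edge whose removal disconnects the underlying undirected graph. We call a bridge {\it proper} if it neither leaves the root nor enters a leaf, and we call a galled network {\it irreducible} if it has no proper bridge. Irreducible networks have two advantages over one-component networks. They have almost no symmetries, so Burnside's lemma is not needed. Also, all their leaves play the same role when networks are put together, so reticulation nodes do not have to be counted. Let $\IGN_n$ be the number of irreducible galled networks with $n$ leaves.

\begin{pro}\label{main-pro-1}
As $n\rightarrow\infty$,
\[
\IGN_n=\frac{(4n-3)!!}{2^n}\left(e^{1/4}+\Oh\left(\frac1n\right)\right).
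\]
\end{pro}

\begin{Rem}
Several ideas used below are due to others.
\begin{itemize}
\item[(a)] The correspondence between one-component networks and trees with repeated labels is from \cite{GuRaZh}; see also \cite{HuMo}. Zhang \cite{Zh} modified it by replacing every leaf which is not below a reticulation node by two sibling leaves, and he too distinguishes the two copies of a label. We make his replacement optional. This is what gives almost all networks the same number of preimages.
\item[(b)] Decomposing networks at bridges is standard; see \cite{HuRuSc} and, for its use in counting, \cite{BoGaMa}. That a typical galled network has one large part, with networks on two leaves attached to it, was discovered in \cite{FuYuZh}. Our sequence $L_n$ is a variant of the lower bound used there.
\item[(c)] Showing that only substructures of size two matter, by choosing a minimal substructure and bounding a convolution, is familiar from the enumeration of simple permutations; see \cite{AlAtKl,CoLoPe}.
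\end{itemize}
\end{Rem}

Our proof also yields the limit law of \cite{FuYuZh}, in terms of Poisson variables. For a galled network with $n$ leaves chosen uniformly at random, let $Y_n$ be the number of reticulation nodes and $X_n$ the number of {\it inner} reticulation nodes, i.e., of those whose child is not a leaf.

\begin{thm}\label{main-thm-2}
Let $A,B_0,B_1,B_2$ be independent Poisson variables with means $1/2$, $1/16$, $1/8$, $3/16$, respectively. Then, as $n\rightarrow\infty$,
\[
(X_n,n-Y_n)\stackrel{d}{\longrightarrow}(X,Y):=(B_0+B_1+B_2,\ A+B_0-B_2).
\]
Equivalently, the limit law is given by
\[
{\mathbb P}(X=j,Y=k)=\frac{e^{-7/8}}{16^jj!}[z^{j-k}]e^{1/(2z)}(1+2z+3z^2)^j,\qquad(j\geq0,\ k\geq-j).
\]
\end{thm}

One-component networks are those with $X_n=0$, and ${\mathbb P}(X=0)=e^{-3/8}$. Thus, their asymptotics, which was the starting point in \cite{FuYuZh}, is now a consequence.

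\begin{cor}\label{first-cor}
As $n\rightarrow\infty$, we have $\OGN_n\sim e^{-3/8}\,\GN_n$. Moreover, if $Z_n$ is the number of reticulation nodes of a uniformly chosen one-component galled network with $n$ leaves, then $n-Z_n\stackrel{d}{\longrightarrow}\Poi(1/2)$.
\end{cor}

The paper is organized as follows. Section~\ref{struct} introduces two operations, cutting a network and folding a tree. Section~\ref{prep} contains two estimates for double factorials. Proposition~\ref{main-pro-1} is proved in Section~\ref{enum-irr} and Theorem~\ref{main-thm-1} in Section~\ref{enum-galled}. Section~\ref{num-of-ret}, which is not needed for Theorem~\ref{main-thm-1}, contains the proof of Theorem~\ref{main-thm-2}. We close with some remarks in Section~\ref{con}.

\section{Cutting Networks and Folding Trees}\label{struct}

First, let $(u,v)$ be a bridge of a galled network $N$ with $n$ leaves. To {\it cut} it, remove the edge, attach a new leaf below $u$, and attach a new root above $v$. No cycle contains a bridge, so all tree cycles survive and we obtain two galled networks, the {\it upper part} and the {\it lower part}. The number $s$ of leaves of the lower part is the {\it size} of the bridge; the upper part has $n-s+1$ leaves. Conversely, any galled network can be {\it grafted} onto any leaf of another one, and the result is galled. The proper bridges of $N$ other than $(u,v)$ are exactly the proper bridges of the two parts.

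\begin{lmm}\label{bridges}
Let $N$ be a galled network with $n$ leaves.
\begin{itemize}
\item[(i)] If $N$ has more than one edge, then $n\geq2$. Consequently, the size $s$ of a proper bridge satisfies $2\leq s\leq n-1$.
\item[(ii)] Every edge leaving a reticulation node is a bridge. Consequently, irreducible networks are one-component.
\end{itemize}
\end{lmm}
\begin{proof}
Note that both parents of a reticulation node are tree nodes, since they lie on its tree cycle.

(i) The child of the root is a tree node, so we can pick a tree node with no other tree node below it. Each of its two children is a leaf or a reticulation node followed by a leaf. This gives two different leaves. For the second claim, apply the first to both parts of the bridge.

(ii) Let $r$ be a reticulation node with child $c$, and let $D$ consist of $c$ and its descendants. No edge leaves $D$. Every node of $D$ other than $c$ has a parent in $D$, and $r$ is the only parent of $c$. Hence, an edge other than $(r,c)$ can enter $D$ only at a reticulation node $w\in D$. Remove $w$ from its tree cycle. What remains is a connected graph of tree nodes, so none of its edges enters $D$. It contains a parent of $w$ in $D$, and therefore lies in $D$ entirely. Thus, both parents of $w$ are in $D$, and $(r,c)$ is the only edge entering $D$.
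\end{proof}

Next, a {\it primed tree} on $[n]$ is a phylogenetic tree whose label set consists of $1,\ldots,n$ and an arbitrary subset of $\{1',\ldots,n'\}$. Leaves $i$ and $i'$ are called {\it twins}. If $a$ of the labels $1,\ldots,n$ have no twin, then the tree has $2n-a$ leaves. The number of primed trees on $[n]$ is therefore
\begin{equation}\label{Tn}
T_n=\sum_{a=0}^{n}\binom{n}{a}(4n-2a-3)!!.
\end{equation}

To {\it fold} a primed tree, do the following for each pair of twins $i,i'$; see Figure~\ref{fig-fold}. If they are siblings, delete them and label their parent by $i$. Otherwise, merge them into a reticulation node and attach a new leaf $i$ below it. In the second case, the two paths from the lowest common ancestor of the twins become a tree cycle. So, the result is a one-component galled network with $n$ leaves.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[line width=0.7pt,
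  t/.style={draw,circle,inner sep=0pt,minimum size=7pt},
  l/.style={draw,circle,inner sep=0pt,minimum size=13pt,font=\scriptsize}]
\node[l] (r) at (0,0) {$\rho$};
\node[t] (a) at (0,-0.8) {};
\node[t] (b) at (-1,-1.5) {};
\node[t] (c) at (1,-1.5) {};
\node[t] (d) at (-1.6,-2.3) {};
\node[l] (x1) at (-0.4,-2.3) {$1$};
\node[l] (y1) at (0.4,-2.3) {$1'$};
\node[l] (x3) at (1.6,-2.3) {$3$};
\node[l] (x2) at (-2,-3.1) {$2$};
\node[l] (y2) at (-1.2,-3.1) {$2'$};
\foreach \p/\q in {r/a,a/b,a/c,b/d,b/x1,c/y1,c/x3,d/x2,d/y2} \draw[-stealth] (\p)--(\q);
\draw[-stealth] (2.6,-1.5)--(3.9,-1.5);
\begin{scope}[xshift=6.5cm]
\node[l] (R) at (0,0) {$\rho$};
\node[t] (A) at (0,-0.8) {};
\node[t] (B) at (-1,-1.5) {};
\node[t] (C) at (1,-1.5) {};
\node[t,fill=gray!35] (H) at (0,-2.3) {};
\node[l] (X2) at (-1.6,-2.3) {$2$};
\node[l] (X3) at (1.6,-2.3) {$3$};
\node[l] (X1) at (0,-3.1) {$1$};
\foreach \p/\q in {R/A,A/B,A/C,B/X2,B/H,C/H,C/X3,H/X1} \draw[-stealth] (\p)--(\q);
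\end{scope}
\end{tikzpicture}
\end{center}
\caption{A primed tree and its fold. The network is the fold of $2^3$ primed trees: $1$ and $1'$ can be exchanged, and each of $2'$ and $3'$ can be present or absent.}\label{fig-fold}
\end{figure}

Call a leaf of a network {\it free} if its parent is not a reticulation node. To undo the folding of a one-component galled network $N$, one makes a binary choice for every leaf $i$:
\begin{itemize}
\item if $i$ is free, either keep it or replace it by two sibling leaves $i,i'$;
\item if not, delete it, split its parent into two leaves (one for each incoming edge), and decide which of them is $i$ and which is $i'$.
\end{itemize}
Each of the $2^n$ choices gives a primed tree with fold $N$, and every such tree arises in this way.

Different choices can give the same tree. To describe when this happens, call $N$ {\it symmetric} if it is the fold of a tree whose two subtrees below the child of the root become the same phylogenetic tree on $[n]$ when the primes are erased. This phylogenetic tree determines $N$, so there are at most $(2n-3)!!$ symmetric networks.

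\begin{lmm}\label{fibers}
An irreducible galled network $N$ with $n$ leaves is the fold of at most $2^n$ primed trees, and of exactly $2^n$ if it is not symmetric.
\end{lmm}
\begin{proof}
By Lemma~\ref{bridges}-(ii), $N$ is one-component, so the first claim is clear. Suppose that two different choices give the same tree $T$. The choices at free leaves can be read off from the label set of $T$. So, the two choices differ on a non-empty set $S$ of non-free leaves, and $T$ has an automorphism $\sigma$ which exchanges $i$ and $i'$ for all $i\in S$ and fixes the other leaves.

Take $i\in S$ and let $v$ be the lowest common ancestor of $i$ and $i'$. Then, $\sigma$ fixes $v$ and exchanges its two subtrees. Hence, every leaf of one of these subtrees is mapped to its twin, which lies in the other one. It follows that the edge entering $v$ is a bridge of $N$. Since $i$ is not free, $v$ is a tree node of $N$. As $N$ is irreducible, $v$ must be the child of the root, and so $N$ is symmetric.
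\end{proof}

Finally, consider galled networks with two leaves. By Lemma~\ref{bridges}, they are irreducible and one-component. If we keep the free leaves when unfolding and erase the primes, they correspond to the trees in which each of $1,2$ occurs once or twice and equal labels are never siblings. In bracket notation, these trees are
\begin{equation}\label{six}
(1,2);\qquad(1,(1,2)),\ \ (2,(1,2));\qquad((1,2),(1,2)),\ \ (1,(2,(1,2))),\ \ (2,(1,(1,2))).
\end{equation}
Thus, $\GN_2=6$, and $1$, $2$, $3$ of these networks have $0$, $1$, $2$ reticulation nodes, respectively.

\section{Two Bounds for Double Factorials}\label{prep}

From now on, we write $d_n:=(4n-3)!!$. Note that
\begin{equation}\label{ratio}
d_{n+1}=(4n+1)(4n-1)\,d_n=(16n^2-1)\,d_n.
\end{equation}

The first estimate will give the main terms. For $n\geq1$ and $0\leq m\leq n$, set
\[
r_{n,m}:=\frac{n!}{(n-m)!}\cdot\frac{(4n-2m-3)!!}{(4n-3)!!}=\prod_{i=0}^{m-1}\frac{n-i}{4n-3-2i},
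\]
and set $r_{n,m}:=0$ for $m>n$.

\begin{lmm}\label{main-terms}
For all $n\geq1$ and $m\geq0$, we have $0\leq r_{n,m}\leq1$ and $|r_{n,m}-4^{-m}|\leq m^2/n$.
\end{lmm}
\begin{proof}
This is trivial for $m>n$. For $m\leq n$, each of the $m$ factors lies in $[0,1]$ and differs from $1/4$ by
\[
\frac{|3-2i|}{4(4n-3-2i)}\leq\frac{m}{n}.
\]
Replacing the factors by $1/4$ one at a time gives the claim.
\end{proof}

The second estimate will give the error terms. For $1\leq s\leq n$, set
\[
h_{n,s}:=\binom{n}{s}\frac{d_s\,d_{n-s+1}}{d_n}.
\]

\begin{lmm}\label{error-terms}
As $n\rightarrow\infty$, we have $h_{n,2}=\Oh(1)$ and $\sum_{s=3}^{n-1}h_{n,s}=\Oh(1/n)$.
\end{lmm}
\begin{proof}
By (\ref{ratio}), for fixed $s$, we have $h_{n,s}=\Oh(n^{2-s})$ and $h_{n,n-s}=\Oh(n^{-s})$. Moreover,
\[
\frac{h_{n,s+1}}{h_{n,s}}=\frac{16s^2-1}{s+1}\cdot\frac{n-s}{16(n-s)^2-1},
\]
and both factors increase with $s$. So, on any interval, $h_{n,s}$ is largest at an endpoint. Thus, for $n\geq6$,
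\[
\sum_{s=3}^{n-1}h_{n,s}\leq h_{n,3}+h_{n,n-1}+n\max\{h_{n,4},h_{n,n-2}\}=\Oh(1/n).\qedhere
\]
\end{proof}

\section{Asymptotic Analysis of $\mathbf{IGN_n}$}\label{enum-irr}

In this section, we compare irreducible networks with primed trees.

\begin{proof}[Proof of Proposition~\ref{main-pro-1}]
By (\ref{Tn}) and Lemma~\ref{main-terms},
\begin{equation}\label{asymp-Tn}
\frac{T_n}{d_n}=\sum_{a\geq0}\frac{r_{n,a}}{a!}=e^{1/4}+\Oh\left(\frac1n\right),
\end{equation}
and $T_n\leq e\,d_n$ for all $n\geq1$. Let $R_n$ be the number of primed trees on $[n]$ whose fold has a proper bridge. By Lemma~\ref{fibers},
\begin{equation}\label{sandwich}
T_n-R_n\leq2^n\,\IGN_n\leq T_n-R_n+2^n(2n-3)!!.
\end{equation}
Since $d_n/(2n-3)!!$ is a product of $n$ factors, each at least $2n-1$, the last term is $\Oh(d_n/n)$. It remains to show the same for $R_n$.

Let $(u,v)$ be a proper bridge of the fold of $T$. Let $S$ be the set of leaves below it and $s=|S|$, so that $2\leq s\leq n-1$. Edges entering reticulation nodes lie on cycles, so $v$ is a tree node and thus a node of $T$. Since every path from the root to a leaf in $S$ passes through $v$, the leaves below $v$ in $T$ are exactly those in $S$ and their twins. Hence, $T$ is obtained from a primed tree on $[n]\setminus S$ by subdividing one of its at most $4(n-s)-1$ edges and attaching a primed tree on $S$ there. By (\ref{ratio}) and Lemma~\ref{error-terms},
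\begin{equation}\label{Rn}
\frac{R_n}{d_n}\leq\frac{1}{d_n}\sum_{s=2}^{n-1}\binom{n}{s}(4(n-s)-1)\,T_{n-s}T_s\leq e^2\sum_{s=2}^{n-1}\frac{h_{n,s}}{4(n-s)+1}=\Oh\left(\frac1n\right).
\end{equation}
The claim follows from (\ref{asymp-Tn}), (\ref{sandwich}), and (\ref{Rn}).
\end{proof}

\section{Asymptotic Analysis of $\mathbf{GN_n}$}\label{enum-galled}

For $n\geq3$, let $L_n$ be the number of galled networks with $n$ leaves in which all proper bridges have size $2$. These networks can be counted exactly in terms of irreducible ones, and all other networks satisfy a simple bound.

\begin{lmm}\label{decomp}
For $n\geq3$,
\begin{equation}\label{form-Ln}
L_n=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{n!}{(n-2j)!\,j!\,2^j}\cdot6^j\cdot\IGN_{n-j}
\end{equation}
and
\begin{equation}\label{key}
0\leq\GN_n-L_n\leq\sum_{s=3}^{n-1}\binom{n}{s}L_s\,\GN_{n-s+1}.
\end{equation}
\end{lmm}
\begin{proof}
Consider a network counted by $L_n$ with $j$ proper bridges. None of them lies below another, since a network with two leaves has no proper bridge. Cutting all of them gives $j$ networks with two leaves and an irreducible network, the {\it core}. The $n-j$ leaves of the core are labeled by the blocks of a partition of $[n]$ into $j$ pairs and $n-2j$ singletons. Conversely, choose such a partition, a core, and one of the six networks from (\ref{six}) for each pair. Since $n-j\geq2$, grafting gives a network whose proper bridges are exactly the $j$ grafting edges. This proves (\ref{form-Ln}).

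Every other galled network has a proper bridge of size $s$ with $3\leq s\leq n-1$. Cut one for which $s$ is minimal. The proper bridges of the lower part have sizes between $2$ and $s-1$, and therefore size $2$. So, the lower part is counted by $L_s$. The network is determined by the label set of the lower part, the lower part, and the upper part. This proves (\ref{key}).
\end{proof}

The point of choosing $s$ minimal is that (\ref{key}) is linear in the unknown sequence $\GN_n$. Hence, no prior bound for this sequence is required.

\begin{proof}[Proof of Theorem~\ref{main-thm-1}]
Set $p_n:=2^n\IGN_n/d_n$, $\ell_n:=2^nL_n/d_n$, and $g_n:=2^n\GN_n/d_n$. Then, (\ref{form-Ln}) becomes
\begin{equation}\label{elln}
\ell_n=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{6^j}{j!}\,r_{n,2j}\,p_{n-j}.
\end{equation}
Since $n-j\geq n/2$, Proposition~\ref{main-pro-1} gives $p_{n-j}=e^{1/4}+\Oh(1/n)$ uniformly in $j$. By Lemma~\ref{main-terms}, $\sum_{j\geq0}6^jr_{n,2j}/j!=e^{6/16}+\Oh(1/n)$. Consequently,
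\[
\ell_n=e^{5/8}+\Oh(1/n).
\]

In particular, $\ell_n\leq K$ for some constant $K$ and all $n\geq3$. So, by (\ref{key}) and Lemma~\ref{error-terms}, there is a constant $C$ such that, for $n\geq3$,
\begin{equation}\label{gn}
0\leq g_n-\ell_n\leq\frac12\sum_{s=3}^{n-1}h_{n,s}\,\ell_s\,g_{n-s+1}\leq\frac{C}{n}\max_{m<n}g_m.
\end{equation}
For $n\geq\max\{3,2C\}$, this gives $g_n\leq K+\frac12\max_{m<n}g_m$. By induction, $g_n$ never exceeds the maximum of $2K$ and the finitely many earlier terms. Using this bound in (\ref{gn}), we obtain
\[
g_n=\ell_n+\Oh(1/n)=e^{5/8}+\Oh(1/n),
\]
which is the first formula of the theorem. The second one follows from Stirling's formula, since
\[
d_n=\frac{(4n)!}{(4n-1)\,4^n\,(2n)!}=\frac{\sqrt2}{4n}\left(\frac{4n}{e}\right)^{2n}\left(1+\Oh\left(\frac1n\right)\right).\qedhere
\]
\end{proof}

\begin{Rem}
As an illustration, take $n=3$. Here, $T_3=1308$ and $R_3=264$. The three symmetric networks are irreducible and have four preimages each, so $\IGN_3=(1308-264-12)/8+3=132$. Then, Lemma~\ref{decomp} gives $\GN_3=132+3\cdot6\cdot6=240$, which is the value listed in \cite{FuYuZh}.
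\end{Rem}

\section{The Number of Reticulation Nodes}\label{num-of-ret}

We first determine the limit law of the number $A_n$ of free leaves of an irreducible galled network with $n$ leaves chosen uniformly at random.

\begin{lmm}\label{free}
As $n\rightarrow\infty$, we have $A_n\stackrel{d}{\longrightarrow}\Poi(1/2)$.
\end{lmm}
\begin{proof}
By Section~\ref{enum-irr}, both a uniform irreducible network and the fold of a uniform primed tree are irreducible and not symmetric with probability $1-\Oh(1/n)$. Given this event, they have the same distribution by Lemma~\ref{fibers}. So, we may work with the fold of a uniform primed tree $T$.

This fold has $a(T)+b(T)$ free leaves, where $a(T)$ counts the leaves without a twin and $b(T)$ counts the pairs of sibling twins. Fix $x\in[0,1]$. Expanding $x^{b(T)}=(1+(x-1))^{b(T)}$ amounts to marking any subset of these pairs, with weight $x-1$ for each marked pair. Contract every marked pair to a marked leaf. This is a bijection onto the primed trees in which any subset of the leaves without a twin is marked. Such a leaf has weight $x-1$ if it is marked and $x$ otherwise. Hence, by Lemma~\ref{main-terms},
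\[
\frac{1}{d_n}\sum_{T}x^{a(T)+b(T)}=\frac{1}{d_n}\sum_{T}(2x-1)^{a(T)}=\sum_{a\geq0}\frac{(2x-1)^a}{a!}\,r_{n,a}\longrightarrow e^{(2x-1)/4}.
\]
Dividing by (\ref{asymp-Tn}), we see that the probability generating function tends to $e^{(x-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm-2}]
Since $L_n\sim\GN_n$, we may pick the network uniformly from those counted by $L_n$. By (\ref{elln}), its number of proper bridges converges in distribution to a Poisson variable $J$ with mean $3/8$.

Condition on this number being $j$, and on the partition from the proof of Lemma~\ref{decomp}. Then, the core and the $j$ grafted networks are independent and uniform. By (\ref{six}), the numbers $K_1,\ldots,K_j$ of reticulation nodes of the grafted networks take the values $0,1,2$ with probabilities $1/6,2/6,3/6$. The core has $n-j-A_{n-j}$ reticulation nodes, and so
\[
n-Y_n=A_{n-j}+\sum_{i=1}^{j}(1-K_i).
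\]
All $j+1$ pieces are one-component, so $X_n$ is the number of non-free leaves among the $j$ leaves of the core used for grafting. The law of the core is invariant under relabeling. Thus, given $A_{n-j}$, the probability that one of these $j$ leaves is free is at most $jA_{n-j}/(n-j)$. By Lemma~\ref{free}, it follows that $X_n=j$ with probability tending to $1$. Altogether,
\[
(X_n,n-Y_n)\stackrel{d}{\longrightarrow}\Bigl(J,\ A+\sum_{i=1}^{J}(1-K_i)\Bigr),
\]
where $A,J,K_1,K_2,\ldots$ are independent. The numbers $B_0,B_1,B_2$ of indices $i\leq J$ with $K_i=0,1,2$ are independent Poisson variables with means $1/16,1/8,3/16$. This proves the first claim.

For the second claim, note that
\[
\sum_{k}{\mathbb P}(X=j,Y=k)\,z^{j-k}=\frac{e^{-3/8}}{j!}\left(\frac38\right)^j{\mathbb E}\bigl(z^{-A}\bigr)\,{\mathbb E}\bigl(z^{K_1}\bigr)^j=\frac{e^{-7/8}}{16^jj!}\,e^{1/(2z)}(1+2z+3z^2)^j
\]
and compare coefficients.
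\end{proof}

Corollary~\ref{first-cor} follows by conditioning on $X_n=0$, since $X=0$ implies $Y=A$.

\section{Conclusion}\label{con}

We have derived the asymptotics of the number of galled networks from the number of binary trees by two elementary comparisons. Each factor of the result has a direct meaning. The term $(4n-3)!!$ counts trees with two copies of every label, and $2^{-n}$ accounts for the binary choice at every leaf. The factor $e^{1/4}$ comes from labels whose second copy is absent, and $e^{3/8}$ comes from the grafted networks with two leaves.

We end with two remarks. First, Fuchs, Yu, and Zhang asked for further properties of the limit law $Y$. By Theorem~\ref{main-thm-2}, it is the difference of two independent Poisson variables with means $9/16$ and $3/16$. In particular, its mean is $3/8$ and its variance is $3/4$, in agreement with \cite{FuYuZh}. (We have not discussed the convergence of the moments of $n-Y_n$.)

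Second, Section~\ref{enum-galled} uses little about galled networks beyond Proposition~\ref{main-pro-1} and the fact that the class is closed under cutting and grafting. It would be interesting to know for which other classes with this closure property the irreducible members can be counted as easily.

\end{document}
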